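\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Lagrangian mean curvature equations at infinity\\ without growth conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lagrangian mean curvature equations $F_\tau(\lambda(D^2u))=f(x)$ in exterior domains of $\R^n$, for all $n\ge2$ and $\tau\in(0,\frac\pi2]$. Under the phase or semiconvexity conditions used for constant $f$, and with no growth condition, we prove that solutions are asymptotic to quadratic polynomials whenever $f$ is continuous and $f-f(\infty)=O(|x|^{-1})$. The same holds if $|Df|$ has a nonincreasing integrable radial majorant. Both conditions are sharp. For slower power decay we find the exact growth exponent below which the conclusion survives, and we give convergence rates. This removes the quadratic growth condition from theorems of Bao and Liu and settles the range $\frac\pi4<\tau\le\frac\pi2$ that they left open.
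\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On $\R^n\times\R^n$ consider the metrics $g_\tau=\sin\tau\,\delta_0+\cos\tau\,g_0$, $\tau\in[0,\frac\pi2]$, where $\delta_0$ is Euclidean and $g_0=\sum_i(dx_i\otimes dy_i+dy_i\otimes dx_i)$. Warren \cite{Warren} found the potential equations for gradient graphs $(x,Du(x))$ of zero mean curvature in these metrics. With a variable right hand side, whose gradient prescribes the mean curvature \cite{WHB}, the exterior problem is
\begin{equation}\label{eq}
F_\tau(\lambda(D^2u)):=\sum_{i=1}^n\phi_\tau(\lambda_i(D^2u))=f(x)\quad\text{in }\R^n\setminus\overline{B_1}.
\end{equation}
Here the $\lambda_i$ are the eigenvalues, $a=\cot\tau$, $b=\sqrt{|\cot^2\tau-1|}$, and
\[
\phi_\tau(t)=\begin{cases}
\frac1n\ln t,&\tau=0,\\[1mm]
\frac{\sqrt{a^2+1}}{2b}\ln\frac{t+a-b}{t+a+b},&0<\tau<\frac\pi4,\\[1mm]
-\frac{\sqrt2}{1+t},&\tau=\frac\pi4,\\[1mm]
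\frac{\sqrt{a^2+1}}{b}\left(\arctan\frac{t+a}{b}-\frac\pi4\right),&\frac\pi4<\tau<\frac\pi2,\\[1mm]
\arctan t,&\tau=\frac\pi2.
\end{cases}
\]
The bracket in the fourth line equals the customary $\arctan\frac{t+a-b}{t+a+b}$ when $t>-a-b$. For $0<\tau\le\frac\pi4$ we work on the branch $t>-a+b$ and put $\phi_\tau=-\infty$ elsewhere. The endpoints $\tau=0$ and $\tau=\frac\pi2$ give the Monge--Amp\`ere operator and the special Lagrangian operator.

When $f$ is constant, entire solutions are quadratic under suitable conditions on the phase or on the lower bound of the Hessian. This is due to J\"orgens \cite{Jorgens}, Calabi \cite{Calabi}, Pogorelov \cite{Pogorelov}, Flanders \cite{Flanders}, Yuan \cite{Y02,Y06} and Warren \cite{Warren}. Exterior solutions are asymptotic to quadratic polynomials by Caffarelli--Li \cite{CL}, Li--Li--Yuan \cite{LLY} and Bao--Liu \cite{BL,LBspl}; see Han--Marchenko \cite{HM} for the structure of the remainder. None of these results restricts the growth of $u$.

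For $\tau=0$ this remains so when $f$ only tends to a constant, by Bao--Li--Zhang \cite{BLZ}, Liu--Bao \cite{LBslow} and Qi--Bao \cite{QB}. For $\tau>0$ the known results assume quadratic growth. The first was obtained by Bao and Liu \cite{BL}, who later improved it as follows.

\begin{theorem}[\cite{BL,LBma}]\label{known}
Let $n\ge3$ and $0<\tau\le\frac\pi4$. Let $u\in C^2(\R^n)$ solve $F_\tau(\lambda(D^2u))=f$ in $\R^n$, with $D^2u>(-a+b)I$ and
\begin{equation}\label{growth}
u(x)\le C(1+|x|^2).
\end{equation}
Suppose that, for some $\zeta>2$ and $m\ge2$,
\begin{equation}\label{oldf}
|D^k(f-f(\infty))|=O(|x|^{-\zeta-k}),\quad k=0,\dots,m.
\end{equation}
Then $u$ differs from a quadratic polynomial by $O(|x|^{2-\min\{\zeta,n\}})$, with an extra factor $\ln|x|$ if $\zeta=n$, and with corresponding bounds for $m+1$ derivatives.
\end{theorem}

The range $\frac\pi4<\tau\le\frac\pi2$ was left open in \cite{BL}. For $n=2$ it was treated in \cite{LB2d}, again under \eqref{growth} and with $\zeta>2$, $m\ge3$. In this paper we determine when a growth condition is needed, for all $n\ge2$ and $\tau\in(0,\frac\pi2]$.

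From now on $f$ is continuous and has a finite limit $f(\infty)$. For $\frac\pi4<\tau\le\frac\pi2$, the function $\bar u=(u+\frac a2|x|^2)/b$ solves \eqref{eq} with $\tau=\frac\pi2$ and a new right hand side. Its limit is the \emph{limiting phase}
\[
\Theta=\frac{b\,f(\infty)}{\sqrt{a^2+1}}+\frac{n\pi}4\quad\Big(\tau<\frac\pi2\Big),\qquad \Theta=f(\infty)\quad\Big(\tau=\frac\pi2\Big).
\]
We call a continuous viscosity solution of \eqref{eq} \emph{admissible} in each of the following cases:
\begin{enumerate}[(i)]
\item $0<\tau\le\frac\pi4$ and $f(\infty)<0$.
\item $\frac\pi4<\tau\le\frac\pi2$ and $\frac{(n-2)\pi}2<|\Theta|<\frac{n\pi}2$.
\item $\frac\pi4<\tau\le\frac\pi2$, $\Theta<\frac{n\pi}2$, and either $\bar u$ is locally convex, or $\bar u\in C^2$ and $D^2\bar u\ge-K_0I$. Here $K_0$ is arbitrary if $n\le4$, and $K_0=\frac1{\sqrt3}+\epsilon_n$ if $n\ge5$, with $\epsilon_n>0$ from Lemma \ref{liouville}.
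\end{enumerate}
These are the conditions used for constant $f$ in the works above. If $f(\infty)=0$ in (i), or if $|\Theta|=\frac{n\pi}2$, no quadratic polynomial solves the limiting equation. At the critical phase $\frac{(n-2)\pi}2$ there are nonpolynomial entire solutions even for constant $f$ \cite{Warren2,CLi}.

Our condition on $f$ is that, for all large $|x|$ and all $|h|\le|x|/2$,
\begin{equation}\label{H}
|f(x+h)-f(x)|\le\omega(|x|)\,|h|+C\,\frac{(1+|h|)^\alpha}{|x|^{\alpha+\zeta}},
\end{equation}
where $0\le\alpha<1$, $\zeta>0$, and $\omega:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable. It imposes no modulus of continuity on $f$.

\begin{theorem}\label{main}
Let $n\ge2$ and let $u$ be an admissible solution of \eqref{eq}. Suppose that \eqref{H} holds with $\alpha+\zeta\ge1$. Then there is a symmetric matrix $A$ with $F_\tau(\lambda(A))=f(\infty)$ such that
\begin{equation}\label{quad}
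u(x)=\tfrac12x^TAx+o(|x|^2)\quad\text{as }|x|\to\infty.
\end{equation}
\end{theorem}

In particular, any one of the following conditions suffices:
\[
f-f(\infty)=O(|x|^{-1}),\qquad [f]_{C^\alpha(B_{|x|/2}(x))}=O(|x|^{-1})\ \ (0<\alpha<1),\qquad |Df(x)|\le\omega(|x|).
\]
The last one covers \eqref{oldf} with $m=1$ and any $\zeta>0$. In the remaining range, a condition weaker than quadratic growth is enough.

\begin{theorem}\label{slow}
Let $n\ge2$ and let $u$ be an admissible solution of \eqref{eq}. Suppose that \eqref{H} holds with $\alpha+\zeta<1$, and put
\[
q=2+\frac{\zeta}{1-\alpha-\zeta}.
\]
Then either the conclusion of Theorem \ref{main} holds, or $|u(te)|\ge ct^q$ for some unit vector $e$, some $c>0$ and all large $t$. In particular, \eqref{quad} holds if $u=o(|x|^q)$.
\end{theorem}

To state the rates, put $n_*=\max\{n,3\}$ and
\[
\mathcal E_\zeta(r)=r^{2-\min\{\zeta,n_*\}}\times\begin{cases}(\ln r)^2,&\zeta=n=2,\\ \ln r,&\text{in the other cases with }\zeta\in\{1,2,n_*\},\\ 1,&\text{otherwise.}\end{cases}
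\]

\begin{theorem}\label{rates}
Let $n\ge2$, let $u$ be an admissible solution of \eqref{eq}, and let $f-f(\infty)=O(|x|^{-\zeta})$ with $\zeta>0$. If $\zeta<1$, assume also that the conclusion of Theorem \ref{main} holds. Then there are $\beta\in\R^n$ and $c,d\in\R$, with $d=0$ unless $n=2<\zeta$, such that
\begin{equation}\label{rate}
u(x)-\Big(\tfrac12x^TAx+\beta\cdot x+c+d\ln(x^TA_\tau x)\Big)=O(\mathcal E_\zeta(|x|)),
\end{equation}
where $A_\tau=\sin\tau\,(I+A^2)+2\cos\tau\,A$. Suppose moreover that, for some integer $l\ge0$ and some $\kappa\in(0,1)$,
\begin{equation}\label{holder}
\|f(r\,\cdot)-f(\infty)\|_{C^{l,\kappa}(\overline{B_4}\setminus B_1)}=O(r^{-\zeta})\quad\text{as }r\to\infty.
\end{equation}
Then $u\in C^{l+2}$ near infinity, and the derivatives of order $j\le l+2$ of the left side of \eqref{rate} are $O(|x|^{-j}\mathcal E_\zeta(|x|))$.
\end{theorem}

Thus \eqref{growth} can be replaced in Theorem \ref{known} by the necessary condition $f(\infty)<0$. The next result shows that the hypotheses on $f$ and the exponent $q$ cannot be improved.

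\begin{theorem}\label{sharp}
Let $n\ge2$, and let $\tau$ and $f(\infty)$ be as in \textup{(i)} or \textup{(ii)}. For each of the following properties there is a smooth entire admissible solution which has that property and satisfies $|u(te_n)|/t^2\to\infty$ as $t\to\infty$.
\begin{enumerate}[\upshape(1)]
\item $|f(x)-f(\infty)|\le\sigma(|x|)/|x|$ for large $|x|$, where $\sigma$ is any given function tending to $+\infty$.
\item $|Df(x)|\le\omega(|x|)$, where $\omega$ is any given positive nonincreasing function on $[0,\infty)$ with $\int_0^\infty\omega=\infty$.
\item Condition \eqref{H} holds with $\omega=0$ and given $\alpha\ge0$, $\zeta>0$ such that $\alpha+\zeta<1$, and $u=O(|x|^q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{LLY,BL}, we pass to a Legendre transform $V$ with bounded Hessian. It solves a uniformly elliptic equation $G(D^2V)=g(DV)$, and we must show that its limiting Hessian is invertible. For constant $f$ this is the strip argument of \cite{LLY}. For variable $f$, the decay of $g(DV)-g(\infty)$ depends on a lower bound for $|DV|$, which is what \eqref{growth} supplies in \cite{BL,LBma}. We use instead barriers built from Lipschitz truncations of $V$ itself, which need no such bound. The endpoint $\alpha+\zeta=1$ requires a further argument, which depends on the rank of the limiting Hessian.
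\end{remark}

Section \ref{sec-leg} introduces the Legendre transform and shows that its Hessian has small mean oscillation at infinity. Section \ref{sec-lin} treats the linear equation satisfied by its differences. Theorems \ref{slow} and \ref{main} are proved in Sections \ref{sec-slow} and \ref{sec-main}. Section \ref{sec-rates} gives the rates and Section \ref{sec-ex} the examples.

Throughout, $\|\cdot\|_E$ is the supremum norm on $E$, and $\mathcal M^\pm$ are Pucci's operators. Constants $c,C>0$ may depend on the equation and on $u$.

\section{Legendre Transform and Hessian at Infinity}\label{sec-leg}

In this section $u$ is an admissible solution, and \eqref{H} is not used. We recall two facts on uniformly elliptic equations from \cite{CCKS}. For a continuous right hand side, a $C^{1,1}$ function is a viscosity solution if and only if it is a solution almost everywhere. Also, a locally uniform limit of almost everywhere solutions is a viscosity solution if the right hand sides converge in $L^n_{loc}$ to a continuous function.

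\subsection{The transformed equation}

In cases (ii) and (iii) we replace $u$ by $\bar u$, or in case (ii) by $-\bar u$ if $\Theta<0$. In these cases we therefore have $\tau=\frac\pi2$, and in case (ii) also $f(\infty)>\frac{(n-2)\pi}{2}$.

There is a constant $\lambda_0$ such that $u-\frac{\lambda_0}2|x|^2$ is locally convex outside a ball. In case (iii) we take $\lambda_0=0$ or $-K_0$. In cases (i) and (ii), the inequality $F_\tau(\lambda)\ge f(x)$ with $|x|$ large forces $\min_i\lambda_i\ge\lambda_0$, with $\lambda_0>-a+b$ in case (i). So $D^2u\ge\lambda_0I$ in the viscosity sense, which is equivalent to the stated convexity.

Multiply $u$ by a smooth function that vanishes on a larger ball and equals $1$ near infinity. For large $K\ge a+b$, the function $U=u+\frac K2|x|^2$ satisfies $D^2U\ge I$ in $\R^n$ in the sense of distributions. Let
\[
V(y)=\max_{x\in\R^n}\,(x\cdot y-U(x)).
\]
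Then
\begin{equation}\label{V}
V\in C^{1,1},\quad 0\le D^2V\le I,\quad V(0)=0,\quad DV(0)=0,\quad \lim_{|y|\to\infty}\frac{V(y)}{|y|}=\infty.
\end{equation}
The last property holds because $U$ is finite everywhere. It implies $|DV(y)|\to\infty$.

Put $\mu_0=(\lambda_0+K)^{-1}$ and
\begin{equation}\label{gamma}
\gamma(\mu)=\phi_\tau(+\infty)-\phi_\tau(\mu^{-1}-K),\qquad\gamma(0)=0.
\end{equation}
Since $1/\phi_\tau'(t)=\sin\tau\,(1+t^2)+2t\cos\tau$, we have
\[
1/\gamma'(\mu)=\sin\tau\,\big(\mu^2+(1-K\mu)^2\big)+2\cos\tau\,\mu(1-K\mu).
\]
So $\gamma$ is smooth, with $\gamma'>0$, on a neighborhood of $[0,\mu_0]$. In case (i) the right side equals $\sin\tau\,(1-(K-a-b)\mu)(1-(K-a+b)\mu)$, so $\gamma$ is convex there. Extend $\gamma$ from a smaller neighborhood to a smooth function on $\R$ with $\Lambda^{-1}\le\gamma'\le\Lambda$, convex in case (i). Then
\[
G(N)=\sum_i\gamma(\lambda_i(N))
\]
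is smooth and uniformly elliptic, and it is convex in case (i).

For large $|x|$ put $g(x)=n\phi_\tau(+\infty)-f(x)$. Admissibility gives $g(\infty)>0$. Cutting off $g-g(\infty)$, we get a continuous function $g$ on $\R^n$ which is given by this formula for $|x|>\rho_0$ and satisfies
\begin{equation}\label{delta1}
|g-g(\infty)|\le\delta_1\le g(\infty)/2\quad\text{in }\R^n.
\end{equation}
The number $\delta_1>0$ is chosen in Section \ref{sec-main} and depends only on $G$ and $g(\infty)$. The radius $\rho_0\ge1$ is then taken large.

\begin{lemma}
Almost everywhere outside the compact set $\{|DV|\le\rho_0\}$,
\begin{equation}\label{Veq}
G(D^2V)=g(DV)\quad\text{and}\quad D^2V\le\mu_0I.
\end{equation}
\end{lemma}

\begin{proof}
The inequality follows from $D^2U\ge\mu_0^{-1}I$ in $\{|x|>\rho_0\}$. If $u\in C^2$, the equation follows from $D^2V=(D^2U)^{-1}$.

Otherwise, let $V$ be twice differentiable at $y$, with $N=D^2V(y)$, $x=DV(y)$ and $|x|>\rho_0$. For small $\delta>0$, a quadratic polynomial with Hessian $(N+\delta I)^{-1}$ touches $U$ from below at $x$. Hence $G(N)\ge g(x)$.

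For the reverse inequality we mollify, as in \cite{CSY}. For small $\delta>0$ the set
\[
\mathcal C=\{A\ge\lambda_0I:\ F_\tau(\lambda(A))\ge f(x)-\delta\}
\]
is closed and convex. This is \cite[Lemma 2.1]{Y06} in case (ii). In case (i), and in the convex case of (iii), it follows from the concavity of $\phi_\tau$ on $[\lambda_0,\infty)$. Near $x$, the Alexandrov Hessian of $u$ lies in $\mathcal C$ almost everywhere, and the singular part of $D^2u$ is nonnegative. So the Hessians of the mollifications of $u$ lie in $\mathcal C$ near $x$. The Legendre transforms $V_j$ of the mollifications of $U$ converge to $V$ in $C^1_{loc}$, and $G(D^2V_j)\le g(x)+\delta$ near $y$. This inequality passes to the limit in the viscosity sense, so $G(N)\le g(x)+\delta$.
\end{proof}

\subsection{Mean oscillation of the Hessian}

We need Yuan's Bernstein theorems \cite{Y02,Y06}, in the form used in \cite{LLY}, for $C^{1,1}$ solutions. We recall the argument, which comes from those papers and \cite{WY}, to show that smoothness is not required.

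\begin{lemma}\label{liouville}
There is $\epsilon_n>0$ with the following property. Let $v\in C^{1,1}(\R^n)$ have bounded Hessian and satisfy $\sum_i\arctan\lambda_i(D^2v)=\Theta'$ almost everywhere, with $\Theta'$ constant. Then $v$ is a quadratic polynomial if $\Theta'>\frac{(n-2)\pi}2$, or if $n\le4$, or if $D^2v\ge-(\frac1{\sqrt3}+2\epsilon_n)I$.
\end{lemma}

\begin{proof}
Write $F(N)=\sum\arctan\lambda_i(N)$. In the first case $\{F\ge\Theta'\}$ is convex. So $v$ solves the concave, uniformly elliptic equation $\inf_N DF(N)\cdot(D^2v-N)=0$, where $N$ ranges over a large bounded part of $\{F=\Theta'\}$. The Evans--Krylov theorem \cite{CC} gives the result.

In the other cases we use that the graph of $Dv$ is calibrated \cite{HL}. By the monotonicity formula, blow-ups and blow-downs of $v$ are homogeneous solutions of degree two with the same Hessian bounds, and $v$ is quadratic if some blow-down is. By Allard's theorem, $v$ is analytic near any point at which some blow-up is quadratic. See \cite{Simon} for these facts and for Federer's dimension reduction. If there is a nonquadratic solution, that reduction gives one of the form
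\[
v=Q+v_0(x_1,\dots,x_l),
\]
where $Q$ is quadratic and $v_0$ is homogeneous of degree two and analytic in $\R^l\setminus\{0\}$. Here $l\ge2$, since for $l=1$ the equation determines $v_0''$.

The function $v_0$ solves a uniformly elliptic equation, and its first derivatives are homogeneous solutions of degree one of the linearized equation. Such solutions are linear if $l=2$, because their Hessians have rank at most one, and also if $l=3$, by \cite{HNY}. If $l=4$, then $v_0$ is quadratic by the theorem of \cite{NV} on analytic solutions of degree two in $\R^4\setminus\{0\}$. This settles $n\le4$.

Next suppose that all $|\lambda_i|\le\sqrt3$. On the connected set $\{(x_1,\dots,x_l)\neq0\}$, let $\mathsf g=I+(D^2v)^2$. At a point where $D^2v$ is diagonal, put $h_{ijk}=(\mathsf g^{ii}\mathsf g^{jj}\mathsf g^{kk})^{1/2}v_{ijk}$. Yuan's formula \cite{Y02,WY} reads
\begin{align*}
\Delta_{\mathsf g}\ln\sqrt{\det\mathsf g}={}&\sum_i(1+\lambda_i^2)h_{iii}^2+\sum_{i\ne j}\big(3-\lambda_j^2+(\lambda_i+\lambda_j)^2\big)h_{iij}^2\\
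&+2\sum_{i<j<k}(3+\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i)h_{ijk}^2.
\end{align*}
All the coefficients are nonnegative. By homogeneity $\det\mathsf g$ attains its maximum, so it is constant and every term vanishes. The coefficient of $h_{iij}^2$ vanishes only if $\lambda_i=\pm\sqrt3$. In that case $v_{ii}$ is extremal, so $v_{iij}=0$ anyway. Thus $D\Delta v=0$. Hence $\Delta v$ is constant almost everywhere, and $v$ is quadratic.

The bound $\sqrt3$ can be raised slightly. Otherwise there would be nonquadratic homogeneous solutions with $|\lambda_i|\le\sqrt3+1/j$. A subsequence converges to a quadratic polynomial, so the densities of these calibrated cones tend to $1$. This contradicts Allard's theorem.

Finally, let $D^2v\ge-(\frac1{\sqrt3}+2\epsilon_n)I$ with $\epsilon_n$ small. The map $x\mapsto\cos\frac\pi6\,x+\sin\frac\pi6\,Dv$ is bi-Lipschitz. Rotating the graph by $\frac\pi6$ as in \cite{Y02} gives an entire solution whose angles $\arctan\lambda_i$ are lowered by $\frac\pi6$. The previous paragraph applies to it.
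\end{proof}

\begin{lemma}\label{vmo}
Let $K$ be sufficiently large. If $r_j>0$ and $|y_j|+r_j\to\infty$, then a subsequence of
\[
V_j(y)=r_j^{-2}\big(V(y_j+r_jy)-V(y_j)-r_jDV(y_j)\cdot y\big)
\]
converges in $C^1_{loc}$ and in $W^{2,1}_{loc}$ to $\frac12y^T\tA y$, where $0\le\tA\le\mu_0I$ and $G(\tA)=g(\infty)$. In particular, the mean oscillation of $D^2V$ on $B_r(y)$ tends to $0$ as $|y|+r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{V}, a subsequence converges in $C^1_{loc}$ to some $V_\infty$. For each compact set $E$, the part of $(E-y_j)/r_j$ in a fixed ball has measure tending to $0$. Hence $G(D^2V_j)\to g(\infty)$ in $L^n_{loc}$. It follows that $G(D^2V_\infty)=g(\infty)$ and $0\le D^2V_\infty\le\mu_0I$ in $\R^n$.

In case (i), $V_\infty$ is quadratic by the Evans--Krylov theorem. In the other cases write $K=\cot\vartheta$. Then
\[
\arctan(K-(1+K^2)\mu)=\tfrac\pi2-\vartheta-\gamma(\mu)\quad\text{on }[0,\mu_0].
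\]
So $v=\frac K2|y|^2-(1+K^2)V_\infty$ has constant phase $f(\infty)-n\vartheta$, and its angles are at least $\arctan\lambda_0-\vartheta$. For large $K$, Lemma \ref{liouville} shows that $v$ is quadratic.

The differences $V_j-V_\infty$ tend to $0$ locally uniformly. They solve linear uniformly elliptic equations whose right hand sides tend to $0$ in $L^n_{loc}$. By Lin's $W^{2,\epsilon}$ estimate \cite{Lin}, \cite[Proposition 7.4]{CC}, their Hessians tend to $0$ locally in measure. Being bounded, they tend to $0$ in $L^1_{loc}$.
\end{proof}

\section{Analysis of the Linear Equation for Differences}\label{sec-lin}

In Sections \ref{sec-lin}--\ref{sec-main} we assume \eqref{H}. Decreasing $\zeta$ if necessary, we may suppose that $\nu:=\alpha+\zeta\le1$. Put
\[
s=\frac{1-\nu}{1-\alpha}\in[0,1),\qquad m(R)=\begin{cases}R^s,&\nu<1,\\(\ln R)^{1/(1-\alpha)},&\nu=1.\end{cases}
\]
For $S\ge1$ define
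\begin{gather*}
\varpi(t,S)=\sup\{|g(x)-g(x')|:\ |x|,|x'|\ge t,\ |x-x'|\le S\},\\
\varepsilon(R,S)=\frac1S\Big(1+\int_0^R\varpi(t,S)\,dt\Big).
\end{gather*}
Condition \eqref{H} and the boundedness of $g$ give
\begin{equation}\label{varpi}
\varpi(t,S)\le CS^\alpha(1+t)^{-\nu}+C\begin{cases}S\omega(t),&t\ge2S,\\ \int_{t/2}^{3S}\omega,&t<2S.\end{cases}
\end{equation}
For the second line, note that the oscillation of $g$ on $\{r\le|x|\le2r\}$ is at most $C(r\omega(r)+r^{-\zeta})$ for $r\ge1$, and sum over the dyadic annuli between $\max\{t,1\}$ and $3S$. Since $\int_0^{3S}t\omega\,dt\le36\int_0^{S/2}t\omega\,dt$, integration gives
\begin{equation}\label{eps}
\varepsilon(R,S)\le C\int_0^R\min\Big\{1,\frac tS\Big\}\omega(t)\,dt+C\Big(\frac{m(R)}S\Big)^{1-\alpha}\qquad(R\ge2,\ 1\le S\le2R).
\end{equation}

For $z\in\R^n$ let $w_z(y)=V(y+z)-V(y)$, and let $L_z=a_{ij}D_{ij}$ with
\[
(a_{ij})(y)=\int_0^1DG\big(tD^2V(y+z)+(1-t)D^2V(y)\big)\,dt.
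\]
By Lemma \ref{vmo}, the mean oscillation of $(a_{ij})$ on balls of radius $r$ tends to $0$ as $r\to\infty$, uniformly in $z$ and in the center.

Since $n\ge2$, two points $x,x'$ outside $B_t$ can be joined outside $B_t$ by a curve of length at most $2|x-x'|$. Cut this curve into pieces of length at most $S$. Then \eqref{V} and \eqref{Veq} give, almost everywhere and for every $S\ge1$,
\begin{equation}\label{diff}
|L_zw_z|\le\big(\varpi(d_z,S)+C\one_{\{d_z\le\rho_0\}}\big)\Big(1+\frac{2|Dw_z|}S\Big),
\end{equation}
where $d_z(y)=\min\{|DV(y)|,|DV(y+z)|\}$. We do not know where $d_z$ is small, but the next lemma provides a barrier without this information.

\begin{lemma}[Truncations of $V$ as a barrier]\label{barrier}
Let $\psi:[0,\infty)\to[0,\infty)$ be nonincreasing and let $R\ge1$. There is a convex function $\Psi\in C^{1,1}(\R^n)$ such that
\[
\Delta\Psi\ge\psi(|DV|)\ \text{ a.e.\ in }B_R,\qquad|D\Psi|\le C\Big(\psi(0)+\int_0^R\psi\Big).
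\]
\end{lemma}

\begin{proof}
The function $V^\rho(y)=\max_{|x|\le\rho}(x\cdot y-U(x))$ is convex and $C^{1,1}$, and $|DV^\rho|\le\rho$. It agrees with $V$ on the open set $\{|DV|<\rho\}$. Take
\[
\Psi=C\psi(0)\sqrt{1+|y|^2}+C\sum_{1\le2^j\le R}\psi(2^j)\,V^{2^{j+1}}.
\]
The gradient bound holds because $\psi$ is nonincreasing. All terms are convex, and the first gives the required lower bound on the compact set $\{|DV|\le\rho_0\}$. At any other point of $B_R$ we have $2^j\le|DV|<2^{j+1}$ for some $j$ in the sum, because $|DV(y)|\le|y|$. At almost every such point, $\Delta V^{2^{j+1}}=\Delta V\ge G(D^2V)/\Lambda\ge g(\infty)/(2\Lambda)$.
\end{proof}

The coefficient of $|Dw_z|$ in \eqref{diff} need not be small in the scale invariant $L^n$ norm. We therefore prove an approximation lemma that uses only barriers.

\begin{lemma}\label{approx}
For each $\delta\in(0,1)$ there is $\eta=\eta(n,\Lambda,\delta)>0$ with the following property. Let $B=B_r(y_0)$, $L=a_{ij}(y)D_{ij}$ and $\bar L=\bar a_{ij}D_{ij}$. Assume that $(a_{ij})$ is measurable, $(\bar a_{ij})$ is constant, and both lie between $\Lambda^{-1}I$ and $\Lambda I$. Let $w,\Phi_0,\Phi_1\in C^{1,1}(\overline B)$ and nonnegative $b_0,b_1\in L^\infty(B)$ satisfy
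\[
|Lw|\le b_1|Dw|+b_0,\qquad L\Phi_0\ge b_1|D\Phi_0|+b_0,\qquad L\Phi_1\ge b_1(|D\Phi_1|+1).
\]
Suppose that $\int_B|(a_{ij})-(\bar a_{ij})|\le\eta|B|$ and $\osc_B\Phi_1\le\eta r$. Then there is a solution $h$ of $\bar Lh=0$ in $B_{r/2}(y_0)$ with $|h|\le\|w\|_B$ and
\[
\|w-h\|_{B_{r/2}(y_0)}\le\delta\|w\|_B+\osc_B\Phi_0.
\]
\end{lemma}

\begin{proof}
By scaling, assume $B=B_1$ and $\|w\|_B=1$. Let $\xi=\frac\delta2+16(|y|-\frac12)_+^4$. Then
\[
L\xi\le C(|y|-\tfrac12)_+^2\le\mathsf c\,\xi,\qquad\text{where }\mathsf c=C_\delta\one_{B_1\setminus B_{1/2}}.
\]
Let $h\in W^{2,4n}(B_1)$ solve $\bar Lh=\mathsf c\,(h-w)$ with zero boundary values. The maximum principle gives $|h|\le1$, and therefore $\|h\|_{W^{2,4n}(B_1)}\le C_\delta$. By \cite[Lemma 3.1]{CCKS} there is $\psi\in W^{2,2n}_{loc}(B_2)\cap C(\overline{B_2})$ with
\[
\mathcal M^+(D^2\psi)=-|(L-\bar L)h|\,\one_{B_1}\ \text{ in }B_2,\qquad\psi=0\ \text{ on }\partial B_2.
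\]
It satisfies $\psi\ge0$ and $\|\psi\|_{C^1(\overline{B_1})}\le C\|(L-\bar L)h\|_{L^{2n}(B_1)}\le C_\delta\eta^{1/(4n)}$.

Choose a measurable vector field $\mathbf b$ with $|\mathbf b|\le b_1$ and $|Lw+\mathbf b\cdot Dw|\le b_0$, and put $\widetilde L=L+\mathbf b\cdot D-\mathsf c$. Then
\[
|\widetilde L(w-h)|\le b_0+|(L-\bar L)h|+b_1|Dh|.
\]
Let $N=\sup_{B_1}(|Dh|+|D\xi|+|D\psi|)\le C_\delta$ and
\[
Z=\xi+\psi+N(\sup\Phi_1-\Phi_1)+(\sup\Phi_0-\Phi_0).
\]
We have $Z\ge1$ on $\partial B_1$, and
\[
\widetilde LZ\le b_1(|D\xi|+|D\psi|-N)-|(L-\bar L)h|-b_0\le-|\widetilde L(w-h)|.
\]
Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} gives $|w-h|\le Z$. In $B_{1/2}$ we have $Z\le\delta+\osc\Phi_0$ if $\eta$ is small.
\end{proof}

\begin{lemma}\label{step}
For each $\theta\in(0,\frac14)$ there are $\varepsilon_0>0$ and $r_0\ge1$ with the following property. Let $|z|\le R$, $B_r(y_0)\subset B_R$, $r\ge r_0$, $S\ge1$ and $\varepsilon(R,S)\le\varepsilon_0$. Then for each affine function $\ell$ there is an affine function $\ell'$ such that $|D\ell'-D\ell|\le Cr^{-1}\|w_z-\ell\|_{B_r(y_0)}$ and
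\[
\|w_z-\ell'\|_{B_{\theta r}(y_0)}\le C\theta^2\|w_z-\ell\|_{B_r(y_0)}+Cr\,\varepsilon(R,S)(S+|D\ell|).
\]
The constant $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{barrier} in $B_{2R}$ to $\psi=\varpi(\cdot,S)+C\one_{[0,\rho_0]}$, with $C$ from \eqref{diff}. Put
\[
b_1=\frac{2\psi(d_z)}S,\qquad\Phi_1=\frac{4\Lambda}S\big(\Psi+\Psi(\cdot+z)\big),\qquad(b_0,\Phi_0)=(S+|D\ell|)(b_1,\Phi_1).
\]
By convexity, $L_z\Phi_1\ge\Lambda^{-1}\Delta\Phi_1\ge2b_1$ in $B_R$. Also $|D\Phi_1|\le C\varepsilon(R,S)\le1$ if $\varepsilon_0$ is small. By \eqref{diff}, Lemma \ref{approx} applies to $w_z-\ell$ with $\delta=\theta^2$, provided that $\varepsilon_0$ is small and $r_0$ is large. Let $\ell'-\ell$ be the first order Taylor polynomial of $h$ at $y_0$, and use the interior estimates for $h$.
\end{proof}

\section{Proof of Theorem \ref{slow}}\label{sec-slow}

We show that $V$ has a unique quadratic part, and that $V$ grows slowly along its kernel. The iteration is of the kind used by Caffarelli \cite{CC} and, at large scales, by Avellaneda--Lin \cite{AL}.

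\begin{proposition}\label{dichotomy}
There is a matrix $\tA$ with $0\le\tA\le\mu_0I$ and $G(\tA)=g(\infty)$ such that $V(y)=\frac12y^T\tA y+o(|y|^2)$. If $e$ is a unit vector with $\tA e=0$, then $\|D_eV\|_{B_R}\le Cm(R)$ for all $R\ge2$.
\end{proposition}

\begin{proof}
Fix $s<\beta_1<\beta_2<1$. For large $R$ we have $m(\lambda R)\le\lambda^{\beta_1}m(R)$ for all $\lambda\ge1$. Fix any unit vector $e$ and put $w=w_{Re}$. Convexity gives $w(y-Re)\le RD_eV(y)\le w(y)$. In particular $w(-Re)\le0\le w(0)$, and
\begin{equation}\label{convex}
R\|D_eV\|_{B_R}\le\|w\|_{B_{2R}}\le\osc_{B_{2R}}w.
\end{equation}
For $r\ge R$, let $\ell_r$ be a best uniform affine approximation of $w$ on $B_r$. Set
\[
E(r)=r^{-1}\|w-\ell_r\|_{B_r},\qquad E^*=\sup_{\lambda\ge1}\lambda^{-\beta_2}E(\lambda R),\qquad p(R)=D\ell_R.
\]
Since $|Dw|\le R$, we have $E^*\le R$ and $|p(R)|\le2R$. If $r\le r'\le2r$, then $|D\ell_r-D\ell_{r'}|\le4E(r')$. Hence
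\begin{equation}\label{slopes}
|D\ell_{\lambda R}-p(R)|\le C\lambda^{\beta_2}E^*.
\end{equation}

\emph{Step 1. A recursion for $p(R)$.} Suppose that $K_1m(R)\le S\le2R$, and put
\[
\delta(R,S)=\int_0^\infty\min\Big\{\frac tS,\,1,\,\Big(\frac Rt\Big)^{\beta_2-\beta_1}\Big\}\,\omega(t)\,dt+\Big(\frac{m(R)}S\Big)^{1-\alpha}.
\]
Let $\varepsilon_\lambda=\varepsilon(\lambda R,\lambda^{\beta_1}S)$ for $\lambda\ge1$. By \eqref{eps}, $\lambda^{\beta_1-\beta_2}\varepsilon_\lambda\le C\delta(R,S)$. Moreover $\sup_\lambda\varepsilon_\lambda$ and $\delta(R,S)$ are as small as we wish when $K_1$ and $R$ are large. For $\lambda\ge1/\theta$, Lemma \ref{step} on $B_{\lambda R}$ and \eqref{slopes} give
\[
E(\theta\lambda R)\le C\theta E(\lambda R)+C\theta^{-1}\varepsilon_\lambda\big(\lambda^{\beta_1}S+|p(R)|+\lambda^{\beta_2}E^*\big).
\]
Multiplying by $(\theta\lambda)^{-\beta_2}$ and taking the supremum, we get
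\[
E^*\le\big(C\theta^{1-\beta_2}+C_\theta\sup_\lambda\varepsilon_\lambda\big)E^*+C_\theta\,\delta(R,S)(S+|p(R)|).
\]
Choose $\theta$ small, and then $K_1$ and $R$ large, to absorb the first term.

Since $w_{2Re}=w+w(\cdot+Re)$, the function $w_{2Re}$ differs on $B_{2R}$ by at most $6RE(3R)$ from an affine function with gradient $2D\ell_{3R}$. With \eqref{slopes} and \eqref{convex}, this yields
\begin{align}
|p(2R)-2p(R)|&\le C_1\delta(R,S)(S+|p(R)|),\label{rec}\\
\|D_eV\|_{B_R}&\le C(S+|p(R)|).\label{Ve}
\end{align}
Write $p_j=p(2^j)$. Fix $K_1$ and $j_0$ so that, for $R\ge2^{j_0}$, these estimates hold, $K_1m(R)\le2R$, and $2C_1\delta(R,S)\le2-2^{\beta_2}$.

\emph{Step 2. The slow alternative.} Suppose that $|p_j|\le K_1m(2^j)$ for all $j\ge j_0$. Then $2^{-j}p_j\to0$. Taking $S=K_1m(2^j)$ in \eqref{Ve} gives $\|D_eV\|_{B_R}\le Cm(R)$ for all $R\ge2$.

\emph{Step 3. The fast alternative.} Suppose that $S_j:=|p_j|>K_1m(2^j)$ for some $j=j_1\ge j_0$. By \eqref{rec} with $S=S_j$,
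\[
S_{j+1}\ge2^{\beta_2}S_j>K_1m(2^{j+1}).
\]
By induction this holds for all $j\ge j_1$. Put $\delta_j=\delta(2^j,S_j)$ and $k_j=\log_2(2^{j+1}/S_j)\ge0$. Then \eqref{rec} gives $k_{j+1}\le k_j+C\delta_j$.

Let $j_1\le i\le J$ and $\bar k=\max_{i\le j\le J}k_j$. For $i\le j\le J$ we have both $S_j\ge2^{j-\bar k}$ and $S_j\ge2^{\beta_2(j-i)}S_i$. So for each $t>0$,
\[
\sum_{j=i}^J\min\Big\{\frac t{S_j},\,1,\,\Big(\frac{2^j}t\Big)^{\beta_2-\beta_1}\Big\}\le C\min\Big\{1+\bar k,\frac t{S_i}\Big\}.
\]
The ratios $m(2^j)/S_j$ decay geometrically. Therefore
\[
\sum_{j=i}^J\delta_j\le C+C(1+\bar k)\int_0^\infty\min\Big\{1,\frac t{S_i}\Big\}\omega(t)\,dt.
\]
The integral tends to $0$ as $i\to\infty$. For a fixed large $i$ we obtain $\bar k\le k_i+C+\frac12(1+\bar k)$ for every $J$. Thus $(k_j)$ is bounded and $\sum\delta_j<\infty$. By \eqref{rec}, $2^{-j}p_j$ converges, and its limit is nonzero because $(k_j)$ is bounded.

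\emph{Step 4. Conclusion.} By Lemma \ref{vmo}, every subsequential limit of $4^{-j}V(2^jy)$ has the form $\frac12y^T\tA y$. Along such a subsequence, $2^{-j}p_j\to\tA e$. The whole sequence $2^{-j}p_j$ converges for every $e$, so $\tA$ is unique. If $\tA e=0$, the slow alternative must hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
If $\tA>0$, taking the Legendre transform gives \eqref{quad} with $A=\tA^{-1}-KI$, and $F_\tau(\lambda(A))=f(\infty)$ by \eqref{gamma}. Otherwise let $e$ be a unit vector with $\tA e=0$. Then $V(re)\le Cr^{1+s}$ for $r\ge2$. So for large $t$,
\[
U(te)\ge\sup_{r\ge2}\,(tr-Cr^{1+s})\ge ct^{1+1/s}.
\]
Since $1+1/s=q>2$, the same lower bound holds for $u$ with a smaller $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Now $\nu=1$, and it remains to prove that $\tA>0$. Suppose that $\tA$ has rank $k<n$. We have $k\ge1$ because $G(\tA)>0$. Choose coordinates $y=(y',y'')\in\R^k\times\R^{n-k}$ in which $\ker\tA=\{y'=0\}$, and split $D=(D',D'')$ accordingly. By \eqref{V} and Proposition \ref{dichotomy},
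\begin{equation}\label{polylog}
M(R):=\|D''V\|_{B_R}\to\infty,\qquad M(R)\le C(\ln R)^{1/(1-\alpha)}.
\end{equation}
We first locate the set where $DV$ is small.

\begin{lemma}\label{tube}
For each $\sigma\in(0,1)$ and all $y\in\R^n$,
\[
|DV(y)-DV(y',0)|\le C_\sigma(1+|y|)^\sigma,\qquad|D'V(y)|\ge c|y'|-C_\sigma(1+|y|)^\sigma.
\]
\end{lemma}

\begin{proof}
Let $R=|y|$ be large, $z=(0,y'')$, $y_0=(y',0)$ and $S=R^{\sigma/2}$. By \eqref{eps}, $\varepsilon(2R,S)\to0$. Put $J(r)=S+r^{-1}\osc_{B_r(y_0)}w_z$. Then $J(R)\le2S$ by \eqref{polylog}.

Once $\varepsilon(2R,S)\le\min\{\theta,\varepsilon_0\}$, Lemma \ref{step} with $\ell$ constant gives $J(\theta r)\le CJ(r)$ for $r_0\le r\le R$, with $C$ independent of $\theta$. Choose $\theta$ with $C\le\theta^{-\sigma/2}$, and iterate until $r\in[\theta r_0,r_0)$. This gives $J(r)\le C_\sigma R^\sigma$. Since $D^2w_z$ is bounded,
\[
|DV(y)-DV(y',0)|=|Dw_z(y_0)|\le C_\sigma R^\sigma.
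\]
The second estimate follows, because $DV(y',0)=\tA(y',0)+o(|y'|)$ by convexity.
\end{proof}

By \eqref{polylog} there are a constant $C_*\ge1$ and a sequence $R\to\infty$ along which
\[
M(R^3)\le C_*M(R).
\]
Indeed, if this failed for all large $R$ with some $C_*>3^{1/(1-\alpha)}$, iteration would contradict \eqref{polylog}. From now on $R$ belongs to this sequence, and $M=M(R)$.

Choose a unit vector $e\in\ker\tA$ with $\|D_eV\|_{B_R}=M$, and put $w=w_{Re}$ and $L=L_{Re}$. By \eqref{convex},
\begin{equation}\label{size}
RM\le\|w\|_{B_{2R}}\le\osc_{B_{2R}}w,\qquad\|w\|_{B_{R^2}}\le C_*RM.
\end{equation}
Let
\[
\iota=\frac1{2\Lambda^2},\qquad\sigma=\frac\iota4\le\frac18,\qquad\rho=R^{\iota/2},\qquad\xi=(\rho^2+|y'|^2)^{1/2}.
\]
Let $T$ be a large constant. Until $T$ is fixed, constants $C$ do not depend on $T$, and $o(\cdot)$ refers to $R\to\infty$ for given $T$.

If $y\in B_{2TR}$ and $|y'|>\rho$, Lemma \ref{tube} gives $d_{Re}(y)\ge c|y'|>2M+\rho_0$ for large $R$. We also have $t\omega(t)\to0$ as $t\to\infty$, and $M^{\alpha-1}\to0$. So \eqref{varpi} and \eqref{diff} with $S=M$ give
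\begin{equation}\label{Lw}
|Lw|\le\frac{\delta_R}\xi(M+|Dw|)+C\one_{\{|y'|\le\rho\}}\quad\text{in }B_{2TR},\qquad\delta_R=o(1).
\end{equation}

\subsection{$k\ge2$ situation}

Here $\xi$ is convex, $|D\xi|\le1$ and $\Delta\xi\ge1/\xi$. Hence
\[
L\xi\ge\frac1{\Lambda\xi},\qquad L\xi^{1-\iota}\ge(1-\iota)(\Lambda^{-1}-\iota\Lambda)\,\xi^{-1-\iota}\ge c\,\xi^{-1-\iota}.
\]
Write the right side of \eqref{Lw} as $b_1|Dw|+b_0$ with $b_1=\delta_R/\xi$. For large $R$, the functions
\[
\Phi_1=2\Lambda\delta_R\,\xi,\qquad\Phi_0=M\Phi_1+C\rho^{1+\iota}\xi^{1-\iota}
\]
satisfy the inequalities of Lemma \ref{approx} in $B_{TR}$. Their oscillations there are $o(R)$ and $o(RM)$ respectively. That lemma with $\delta=1/T$, the gradient estimate for $h$, and \eqref{size} give
\[
RM\le\osc_{B_{2R}}w\le CT^{-1}RM+o(RM).
\]
This is a contradiction if $T$ is large.

\subsection{$k=1$ situation}

Now $y'=y_1$. We show that a slope of size $M$ along the hyperplane $\{y_1=0\}$ forces a change of slope of size $M\ln R$ across it, while the equation allows only $M+M^\alpha\ln R$.

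\medskip
\emph{Step 1. The slope on the hyperplane.} Let $M_0=\max_{|y''|\le2TR}|D''V(0,y'')|$. By Lemma \ref{tube}, $|Dw|\le C(TR)^\sigma$ in $B_{2TR}$. Hence $|w|\le RM_0+o(R)$ when $|y_1|\le\rho$ and $|y''|\le TR$.

In the set $\Omega=\{\rho<|y_1|<TR,\ |y''|<TR\}$ consider
\[
Z=C_*RM\Big(\frac{|y''|^2}{(TR)^2}+12n\Lambda^2\Big(\frac{|y_1|}{TR}\Big)^{1/2}\Big).
\]
There we have
\[
LZ\le-RM(TR)^{-1/2}|y_1|^{-3/2},\qquad M+|DZ|\le CT\cdot RM(TR)^{-1/2}|y_1|^{-1/2}.
\]
So $LZ\le-\delta_R\xi^{-1}(M+|DZ|)$ for large $R$. Also $Z\ge|w|$ where $|y_1|=TR$ or $|y''|=TR$. By \eqref{Lw} and the maximum principle, $|w|\le RM_0+o(R)+Z$ in $\Omega$. Thus
\[
RM\le\|w\|_{B_{2R}}\le RM_0+o(R)+CT^{-1/2}RM.
\]
Fix $T$ so large that this gives $M_0\ge M/2$. Let $e'\in\R^{n-1}$ be the direction of $D''V$ at a point where $M_0$ is attained, and put $\eta=e'\cdot y''$. Since $V$ is convex and nonnegative,
\begin{equation}\label{plane}
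V(0,y'')\ge M_0(\eta-2TR)_+\ge\tfrac12M\eta_+-CRM.
\end{equation}

\emph{Step 2. A partial Legendre transform.} Let $\mu(t)=\gamma^{-1}(g(t,0))$ for $t\in\R$. By \eqref{delta1}, its values lie in a compact subinterval of $(0,\infty)$ determined by $\gamma$ and $g(\infty)$. Define
\[
\widehat V(t,y'')=\min_{y_1}\big(V(y_1,y'')-ty_1\big),\qquad\mathsf v(t)=\int_0^t\frac{t-t'}{\mu(t')}\,dt',\qquad W=\widehat V+\mathsf v(t).
\]
The function $\widehat V$ is continuous and concave in $t$. We have $V(y_1,y'')=\max_t(ty_1+\widehat V(t,y''))$ and $W(0,0)=0$.

We work in the region $|t|,|y''|<4R^2$. A minimizing $y_1$ satisfies $D_1V=t$, so Lemma \ref{tube} gives $|y_1|\le C(|t|+R^{2\sigma})$. Hence $(y_1,y'')\in B_{R^3}$, and
\begin{equation}\label{lip}
W\text{ is Lipschitz in }y''\text{ with constant }C_*M.
\end{equation}
Since $D_{11}V\le1$, we also have $\widehat V(t,y'')\ge V(0,y'')-y_1^2/2$. By \eqref{plane},
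\begin{equation}\label{bottom}
W(\pm\rho_0,y'')\ge\tfrac12M\eta_+-CRM.
\end{equation}

Let $\mathsf o(t)$ be the maximum of $|g(\pm t,x'')-g(\pm t,0)|$ over both signs and over $|x''|\le C_*M$. This function is continuous and even, and $\mathsf o\le2\delta_1$. By \eqref{eps},
\begin{equation}\label{I}
\mathcal I:=M+\int_0^{R^2}\mathsf o(t)\,dt\le C(M+M^\alpha\ln R).
\end{equation}

\emph{Claim.} There are $\delta_2>0$ and $\Lambda_1\ge1$, depending only on $G$ and $g(\infty)$, with the following property. Let $\varphi\in C^2$, and let $(t,y'')$ be a point of our region at which $|D^2\varphi|\le\delta_2$, and either $|t|>\rho_0$ or $|y''|\ge R$. Then at this point
\begin{equation}\label{visc}
\begin{aligned}
\mathcal M^-(D^2\varphi)&\le\mathsf o(t)&&\text{if $W-\varphi$ has a local minimum there,}\\
\mathcal M^+(D^2\varphi)&\ge-\mathsf o(t)&&\text{if $W-\varphi$ has a local maximum there.}
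\end{aligned}
\end{equation}
For the rest of this section, the ellipticity constants of $\mathcal M^\pm$ are $\Lambda_1^{-1}$ and $\Lambda_1$.

To prove the claim, add a constant so that $\psi=\varphi-\mathsf v$ touches $\widehat V$ at the point. For small $\delta_2$ we have $\psi_{tt}<0$. So $\psi$ has a local inverse transform $\check\psi(y_1,y'')=\max_t(ty_1+\psi(t,y''))$, which is $C^2$ near the point $y=(-\psi_t,y'')$.

The function $\check\psi$ touches $V$ at $y$, from the same side. For contact from below, the concave function $t\mapsto ty_1+\widehat V$ has derivative zero at the contact point, so it is maximal there. For contact from above, this concave function has a strict maximum at the contact point, so its maximum stays nearby when $(y_1,y'')$ is perturbed.

At $y$ we have $DV=(t,D''\varphi)$, and $|D''\varphi|\le C_*M$ by \eqref{lip}. For large $R$ we also have $|DV(y)|>\rho_0$, so the equation in \eqref{Veq} holds near $y$ in the viscosity sense. With $N=D^2\varphi$ and $\mu=\mu(t)$, the matrix $\mathcal T_\mu(N)=D^2\check\psi$ has entries
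\[
\mathcal T_{11}=\frac1{\mu^{-1}-N_{11}},\qquad\mathcal T_{1j}=\mathcal T_{11}N_{1j},\qquad\mathcal T_{ij}=N_{ij}+\mathcal T_{11}N_{1i}N_{1j}\qquad(i,j\ge2).
\]
Thus $G(\mathcal T_\mu(0))=\gamma(\mu)=g(t,0)$. The derivative of $\mathcal T_\mu$ at $0$ is $N\mapsto JNJ$, where $J=\diag(\mu,1,\dots,1)$. So $G\circ\mathcal T_\mu$ is uniformly elliptic on $\{|N|\le\delta_2\}$ for small $\delta_2$, uniformly in $\mu$. Comparing $G(\mathcal T_\mu(N))$ with $g(t,D''\varphi)$ proves the claim.

We take $\delta_1\le\delta_2/(8\Lambda_1)$ in \eqref{delta1}. Put $C_2=C_*+1$. For $r\in\{R,R^2\}$ define
\[
H_r(t,y'')=\Gamma_r(t)-\frac{2C_2M}r|y''|^2,
\]
where $\Gamma_r(0)=\Gamma_r'(0)=0$ and $\Gamma_r''=\Lambda_1\mathsf o+4n\Lambda_1^2C_2M/r$. For large $R$,
\begin{equation}\label{Hr}
\mathcal M^-(D^2H_r)>\mathsf o(t),\qquad|D^2H_r|\le\frac{\delta_2}2,\qquad0\le\Gamma_r(t)\le C|t|\,\mathcal I\ \text{ for }|t|\le r.
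\end{equation}

\emph{Step 3. An upper bound across the hyperplane.} We show that
\begin{equation}\label{crease}
|W(r,0)+W(-r,0)|\le Cr\mathcal I\qquad\text{for }r\in\{R,R^2\}.
\end{equation}
Fix $y_0''$ with $|y_0''|=2r$, and let $\ell(t)$ be affine with $\ell(\pm r)=W(\pm r,y_0'')$. On the cylinder $|t|\le r$, $|y''-y_0''|\le r$, minimize each of the two functions
\[
\pm(W-\ell)-H_r(t,y''-y_0'').
\]
By \eqref{visc} and \eqref{Hr}, the minimum is not attained in the interior. It is not attained where $|y''-y_0''|=r$, because by \eqref{lip} the value at $(t,y_0'')$ is smaller. So it is attained where $|t|=r$, and it is at least $-C_*Mr-\Gamma_r(r)$. Evaluating at $(0,y_0'')$ gives $|W(0,y_0'')-\ell(0)|\le Cr\mathcal I$. Together with \eqref{lip} and $W(0,0)=0$, this proves \eqref{crease}.

\medskip
\emph{Step 4. A logarithmic gain.} For $t\ge0$ let $\varrho=((t+R)^2+\eta^2)^{1/2}$ and
\[
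\chi=\frac M4\Big(\eta+\varrho+c_0\,t\ln\frac{R^2}\varrho\Big).
\]
We have $\mathcal M^-(D^2\varrho)=1/(\Lambda_1\varrho)$ and $|D^2(t\ln\varrho)|\le C/\varrho$. So, for a small fixed $c_0>0$,
\[
\mathcal M^-(D^2\chi)\ge0,\qquad|D^2\chi|\le CM/R=o(1),\qquad|D''\chi|\le M.
\]
On the cylinder $\rho_0\le t\le R^2$, $|y''|\le R^2$, consider
\[
Y=W-\chi-H_{R^2}-\frac{t-\rho_0}{R^2-\rho_0}\big(W(R^2,0)-C_3R^2\mathcal I\big).
\]
The function $W-\chi$ is Lipschitz in $y''$ with constant $C_2M$. As in Step 3, the minimum of $Y$ is therefore attained where $t=\rho_0$ or $t=R^2$.

At $t=R^2$ we have $\chi\le CMR^2$, so $Y\ge0$ if $C_3$ is large. At $t=\rho_0$ we have $\chi\le\frac12M\eta_++CRM$, so $Y\ge-CR\mathcal I$ by \eqref{bottom} and \eqref{Hr}. Hence $Y(R,0)\ge-CR\mathcal I$, which gives
\[
W(R,0)\ge\frac{c_0}4MR\ln\frac R2+\frac{R-\rho_0}{R^2-\rho_0}W(R^2,0)-CR\mathcal I.
\]
The same argument applies to $W(-t,y'')$. Add the two inequalities and use \eqref{crease} for both values of $r$. By \eqref{I},
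\[
M\ln R\le C\mathcal I\le C(M+M^\alpha\ln R).
\]
This is impossible, because $\alpha<1$ and both $M$ and $R$ tend to infinity.

Thus $\tA>0$. As in the proof of Theorem \ref{slow}, \eqref{quad} holds with $A=\tA^{-1}-KI$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{rates}}\label{sec-rates}

We follow the bootstrap scheme of \cite{CL,BLZ}, with $L^p$ estimates in place of Schauder estimates. We use the following fact \cite{CFL,DKL}. For $n<p<\infty$ and $L=a_{ij}D_{ij}$ uniformly elliptic, the estimate
\begin{equation}\label{w2p}
\|D^2w\|_{L^p(B_{1/2})}\le C\big(\|w\|_{B_1}+\|Lw\|_{L^p(B_1)}\big),\qquad w\in W^{2,p}(B_1),
\end{equation}
holds if the mean oscillation of $(a_{ij})$ on every ball in $B_1$ is below a constant depending only on $n,\Lambda,p$. We also need a standard estimate for the Poisson equation. Write $[h]_r=(r^{-n}\int_{B_{2r}\setminus B_r}|h|^n)^{1/n}$.

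\begin{lemma}\label{poisson}
Let $w\in C^{1,1}(\R^n)$ satisfy $w=o(|y|^2)$ and $[\Delta w]_r=O(r^{-\zeta})$ with $\zeta>0$. Then $w=\ell+d\ln|y|+O(\mathcal E_\zeta(|y|))$, where $\ell$ is affine and $d=0$ unless $n=2<\zeta$.
\end{lemma}

\begin{proof}
Let $N_j$ be the Newtonian potential of the restriction of $\Delta w$ to $B_{2^{j+1}}\setminus B_{2^j}$, or to $B_2$ if $j=0$. By H\"older's inequality,
\[
N_j=m_j\ln\max\{|y|,2^j\}+O\big(2^{j(2-\zeta)}\min\{1,(2^j/|y|)^{n_*-2}\}\big),
\]
where $|m_j|\le C2^{j(2-\zeta)}$, and $m_j=0$ if $n\ge3$. For $j\ge1$, $N_j$ is harmonic in $B_{2^j}$. Let $T_j$ be the sum of the terms of degree at most $2-\zeta$ in its Taylor series at $0$, and let $T_0=0$. Put $d=\sum m_j$ if $\zeta>2$, and $d=0$ otherwise.

Consider $\sum_j(N_j-T_j)-d\ln|y|$. The indices with $2^j\ge2|y|$ contribute $O(|y|^{2-\zeta})$. Each other index contributes at most a constant times
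\[
2^{j(n_*-\zeta)}|y|^{2-n_*}+\sum_{0\le i\le2-\zeta}2^{j(2-\zeta-i)}|y|^i+\one_{\{n=2,\ \zeta\le2\}}\,2^{j(2-\zeta)}\ln\frac{2|y|}{2^j}.
\]
These bounds sum to $O(\mathcal E_\zeta(|y|))$. Finally, $w-\sum(N_j-T_j)$ is harmonic and $o(|y|^2)$, so it is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
If $\zeta\ge1$, Theorem \ref{main} applies with $\alpha=0$. So in all cases $w=V-\frac12y^T\tA y$ is $o(|y|^2)$, where $\tA=(A+KI)^{-1}>0$. By convexity, $|DV(y)|$ is comparable to $|y|$ near infinity. Hence
\begin{equation}\label{decay}
|G(D^2V)-g(\infty)|\le C(1+|y|)^{-\zeta}\quad\text{a.e.\ in }\R^n.
\end{equation}
Let $\bar L$ be the operator with constant coefficients $DG(\tA)$.

\emph{Step 1. An initial rate.} Put $\sigma=\frac12\min\{\zeta,1\}$. Among quadratic polynomials $Q$ with $G(D^2Q)=g(\infty)$, let $Q_r$ minimize $\|V-Q\|_{B_r}$, and let $r^2E(r)$ be the minimum. Then $E(r)\to0$ and $D^2Q_r\to\tA$.

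By Lemma \ref{vmo}, $V-Q_r$ solves a linear equation whose coefficients approach $DG(\tA)$ in the mean on $B_r$. Its right hand side is bounded by \eqref{decay}. For large $r$, apply Lemma \ref{approx} with $b_1=\Phi_1=0$, $\Phi_0=C(1+|y|^2)^{1-\sigma/2}$ and $\delta=\theta^3$. Let $P$ be the second order Taylor polynomial of $h$ at $0$. Then $\bar LP=0$ and $|D^2P|\le CE(r)$, so
\[
G(D^2Q_r+D^2P)=g(\infty)+o(1)E(r).
\]
Adding to $Q_r+P$ a multiple of $|y|^2$ with coefficient $o(1)E(r)$ restores the constraint. For a small fixed $\theta$ and large $r$ we conclude that
\[
E(\theta r)\le(C\theta+o(1))E(r)+C_\theta r^{-\sigma}\le\tfrac12E(r)+C_\theta r^{-\sigma}.
\]
Iterating from infinity gives $E(r)\le Cr^{-\sigma}$, and so $\|Q_r-Q_{2r}\|_{B_r}\le Cr^{2-\sigma}$. Sum the resulting bounds over dyadic radii, from $r$ to infinity for the second order coefficients and from $1$ to $r$ for the others. This gives $w=O(|y|^{2-\sigma})$.

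\emph{Step 2. Bootstrap.} Suppose that $w-\ell=O(|y|^{2-\sigma})$ for some affine $\ell$ and some $0<\sigma\le\zeta$. By Lemma \ref{vmo}, \eqref{w2p} with $p=2n$, and \eqref{decay}, we have $[\,|D^2w|^2]_r=O(r^{-2\sigma})$. Taylor's formula gives $|\bar Lw|\le C|D^2w|^2+C(1+|y|)^{-\zeta}$. Hence
\[
[\bar Lw]_r=O(r^{-\min\{2\sigma,\zeta\}}).
\]
After a linear change of variables, Lemma \ref{poisson} lets us replace $\sigma$ by any number below $\min\{2\sigma,\zeta,n\}$. In finitely many steps $\sigma$ is as close to $\min\{\zeta,n\}$ as we wish. Since $2n>n_*$, one more step gives
\[
V(y)=Q(y)-d\ln\big(y^TDG(\tA)^{-1}y\big)+O(\mathcal E_\zeta(|y|)),
\]
where $Q$ is quadratic, $D^2Q=\tA$, and $d=0$ unless $n=2<\zeta$.

\emph{Step 3. Return to $u$.} Let $Q^*$ be the Legendre transform of $Q$, and let $y_*=DQ^*(x)=\tA^{-1}x+O(1)$. Then
\[
x\cdot y-Q(y)=Q^*(x)-\tfrac12(y-y_*)^T\tA(y-y_*).
\]
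The maximum in $U(x)=\max_y(x\cdot y-V(y))$ is attained where $|y|$ is comparable to $|x|$. There the logarithm differs from its value at $y_*$ by at most $C|y-y_*|/|x|$. Therefore
\[
U(x)=Q^*(x)+d\ln\big(y_*^TDG(\tA)^{-1}y_*\big)+O\big(\mathcal E_\zeta(|x|)+|d|\,|x|^{-2}\big).
\]
By \eqref{gamma}, $\tA^{-1}DG(\tA)^{-1}\tA^{-1}=A_\tau$. So the logarithm equals $\ln(x^TA_\tau x)+O(|x|^{-1})$, and \eqref{rate} follows. The substitution $u\mapsto\pm\bar u$ of Section \ref{sec-leg} changes $A_\tau$ only by a positive factor.

\emph{Step 4. Derivatives.} Assume \eqref{holder}, and let $V_r=r^{-2}V(r\,\cdot)$. On any fixed annulus, $G(D^2V_r)=g(rDV_r)$ is bounded in $C^\kappa$ for large $r$. Apply \eqref{w2p} with $p=2n/\kappa$ to the differences of $V_r$. For small $|z|$ this gives, locally,
\[
\|D^2V_r(\cdot+z)-D^2V_r\|_{L^p}\le C|z|^\kappa.
\]
By Campanato's criterion, $D^2V_r$ is bounded in $C^{\kappa/2}$ on annuli, so it converges uniformly there to $\tA>0$. Since $DU=(DV)^{-1}$, the functions $r^{-2}u(r\,\cdot)$ are bounded in $C^{2,\kappa/2}$ on annuli, and their Hessians tend to $A$. By Schauder theory they are bounded in $C^{l+2,\kappa/2}$.

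The function $u-\frac12x^TAx-\beta\cdot x-c$ thus solves a linear equation with right hand side $f-f(\infty)$, whose rescaled coefficients are bounded in $C^{l,\kappa/2}$. If $d=0$, the Schauder estimates finish the proof. If $d\ne0$, they first show that the rescaled coefficients differ from $A_\tau^{-1}$ by $O(r^{-2}\ln r)$ in $C^{l,\kappa/2}$. The operator with coefficients $A_\tau^{-1}$ annihilates $\ln(x^TA_\tau x)$, as $n=2$. Subtracting the logarithmic term therefore adds only $O(r^{-4}\ln r)$ to the right hand side, and we apply the Schauder estimates again.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-ex}

We construct the Legendre transforms of the examples. As in Section \ref{sec-leg}, in case (ii) we may assume that $\tau=\frac\pi2$ and $f(\infty)>\frac{(n-2)\pi}2$. In both cases there is a number $\lambda_*$ with
\[
(n-1)\phi_\tau(\lambda_*)+\phi_\tau(+\infty)=f(\infty).
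\]
Take $K=2-\lambda_*$ in \eqref{gamma}, so that $\gamma$ is smooth near $[0,\frac12]$. Let $\tA=\diag(\frac12,\dots,\frac12,0)$.

Let $\psi$ be a smooth radial function such that $D^2\psi>0$, and such that $D^2\psi\to0$ and $\psi/|y|\to\infty$ at infinity. For small $\epsilon>0$ put
\[
V=\tfrac12y^T\tA y+\epsilon\psi,\qquad u(x)=\max_y\,(x\cdot y-V(y))-\tfrac K2|x|^2.
\]
The map $x=DV(y)$ is a diffeomorphism of $\R^n$ with $|x|\le|y|$. So $u$ is a smooth entire solution of $F_\tau(\lambda(D^2u))=f$, where $f(x)-f(\infty)=G(\tA)-G(D^2V(y))$. Since $D^2V\ge\epsilon D^2\psi$,
\begin{equation}\label{ex}
|f(x)-f(\infty)|\le C\epsilon|D^2\psi(y)|,\qquad|Df(x)|\le\frac{C|D^3\psi(y)|}{\lambda_{\min}(D^2\psi(y))}.
\end{equation}
In particular $u$ is admissible. Since $V(te_n)=o(t^2)$, we have $u(te_n)/t^2\to\infty$. It remains to choose $\psi$.

\medskip
\emph{Example (1).} Choose $r_1\ge1$ and $r_{j+1}\ge2r_j$ so that $\sigma(r)\ge j+2$ for $r\ge r_j$. Let
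\[
\psi=\sum_{j\ge1}\Big(\sqrt{r_j^2+|y|^2}-r_j\Big).
\]
This function is smooth and superlinear, and
\[
0<D^2\psi(y)\le\sum_j\frac{I}{\sqrt{r_j^2+|y|^2}}\le\frac{2+\#\{j:r_j\le|x|\}}{|x|}\,I.
\]
For small $\epsilon$, \eqref{ex} gives $|f-f(\infty)|\le\sigma(|x|)/|x|$ when $|x|\ge r_1$.

\medskip
\emph{Example (2).} Let $\eta_j=\min\{1,2^j\omega(2^{j+1})\}$, so that $\sum_{j\ge0}\eta_j=\infty$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
\psi=\tfrac12\mu(|y|)|y|^2,\qquad\mu(r)=\exp\Big(-\epsilon\sum_{j\ge0}\eta_j\chi(2^{-j}r)\Big).
\]
Then $\mu\to0$. For $2^j\le|y|\le2^{j+1}$ we have
\[
\mu\ge e^{-\epsilon(j+1)},\qquad D^2\psi=\mu\,(I+O(\epsilon)),\qquad|D^3\psi|\le C\epsilon\,\mu\,\eta_j2^{-j}.
\]
For small $\epsilon$, the function $\psi$ has the required properties, and \eqref{ex} gives $|Df(x)|\le C\epsilon\,\omega(2^{j+1})\le\omega(|x|)$. For $|y|\le1$ we have $Df=0$.

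\medskip
\emph{Example (3).} Let $s=\frac{1-\alpha-\zeta}{1-\alpha}\in(0,1)$ and $\psi=(1+|y|^2)^{(1+s)/2}$. By \eqref{ex}, $|f-f(\infty)|\le C|x|^{s-1}$ and $|Df|\le C|x|^{-1}$. Since $(1-s)(1-\alpha)=\zeta$, interpolation gives, for $|h|\le|x|/2$,
\[
|f(x+h)-f(x)|\le C\Big(\frac{|h|}{|x|}\Big)^\alpha|x|^{(s-1)(1-\alpha)}=\frac{C|h|^\alpha}{|x|^{\alpha+\zeta}}.
\]
Finally, $V\ge\epsilon|y|^{1+s}$ gives $u=O(|x|^{1+1/s})=O(|x|^q)$.\qed

\begin{thebibliography}{99}
\small

\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{BLZ} J. Bao, H. Li, and L. Zhang. Monge--Amp\`ere equation on exterior domains. \emph{Calc. Var. Partial Differential Equations}, 52:39--63, 2015.

\bibitem{BL} J. Bao and Z. Liu. Asymptotic behavior at infinity of solutions of Lagrangian mean curvature equations. arXiv:2001.01365, 2020.

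\bibitem{CC} L. Caffarelli and X. Cabr\'e. \emph{Fully nonlinear elliptic equations}. American Mathematical Society, 1995.

\bibitem{CCKS} L. Caffarelli, M. G. Crandall, M. Kocan, and A. \'Swiech. On viscosity solutions of fully nonlinear equations with measurable ingredients. \emph{Comm. Pure Appl. Math.}, 49:365--397, 1996.

\bibitem{CL} L. Caffarelli and Y. Y. Li. An extension to a theorem of J\"orgens, Calabi, and Pogorelov. \emph{Comm. Pure Appl. Math.}, 56:549--583, 2003.

\bibitem{Calabi} E. Calabi. Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens. \emph{Michigan Math. J.}, 5:105--126, 1958.

\bibitem{CSY} J. Chen, R. Shankar, and Y. Yuan. Regularity for convex viscosity solutions of special Lagrangian equation. \emph{Comm. Pure Appl. Math.}, 76:4075--4086, 2023.

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo. Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients. \emph{Ricerche Mat.}, 40:149--168, 1991.

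\bibitem{DKL} H. Dong, N. V. Krylov, and X. Li. On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains. \emph{St. Petersburg Math. J.}, 24:39--69, 2013.

\bibitem{Flanders} H. Flanders. On certain functions with positive definite Hessian. \emph{Ann. of Math.}, 71:153--156, 1960.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, second edition, 1983.

\bibitem{HM} Q. Han and I. Marchenko. Solutions of the special Lagrangian equation near infinity. arXiv:2501.04254, 2025.

\bibitem{HNY} Q. Han, N. Nadirashvili, and Y. Yuan. Linearity of homogeneous order-one solutions to elliptic equations in dimension three. \emph{Comm. Pure Appl. Math.}, 56:425--432, 2003.

\bibitem{HL} R. Harvey and H. B. Lawson. Calibrated geometries. \emph{Acta Math.}, 148:47--157, 1982.

\bibitem{Jorgens} K. J\"orgens. \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$. \emph{Math. Ann.}, 127:130--134, 1954.

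\bibitem{CLi} C. Li. Nonpolynomial entire solutions of the special Lagrangian equation with critical phase. arXiv:2611.34517, 2026.

\bibitem{LLY} D. Li, Z. Li, and Y. Yuan. A Bernstein problem for special Lagrangian equations in exterior domains. \emph{Adv. Math.}, 361:106927, 2020.

\bibitem{Lin} F.-H. Lin. Second derivative $L^p$-estimates for elliptic equations of nondivergent type. \emph{Proc. Amer. Math. Soc.}, 96:447--451, 1986.

\bibitem{LBma} Z. Liu and J. Bao. Asymptotic expansion at infinity of solutions of Monge--Amp\`ere type equations. arXiv:2102.08723, 2021.

\bibitem{LBspl} Z. Liu and J. Bao. Asymptotic expansion at infinity of solutions of special Lagrangian equations. \emph{J. Geom. Anal.}, 32, 2022.

\bibitem{LB2d} Z. Liu and J. Bao. Asymptotic expansion of 2-dimensional gradient graph with vanishing mean curvature at infinity. arXiv:2202.05415, 2022.

\bibitem{LBslow} Z. Liu and J. Bao. Asymptotic behavior of solutions to the Monge--Amp\`ere equations with slow convergence rate at infinity. \emph{Adv. Nonlinear Stud.}, 23, 2023. arXiv:2202.06461.

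\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}. Homogeneous solutions of fully nonlinear elliptic equations in four dimensions. \emph{Comm. Pure Appl. Math.}, 66:1653--1662, 2013.

\bibitem{Pogorelov} A. V. Pogorelov. On the improper convex affine hyperspheres. \emph{Geometriae Dedicata}, 1:33--46, 1972.

\bibitem{QB} S. Qi and J. Bao. Asymptotic expansion at infinity of solutions to Monge--Amp\`ere equation with $C^\alpha$ right term. arXiv:2501.16667, 2025.

\bibitem{Simon} L. Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

\bibitem{WHB} C. Wang, R. Huang, and J. Bao. On the second boundary value problem for Lagrangian mean curvature equation. Preprint, 2018.

\bibitem{Warren} M. Warren. Calibrations associated to Monge--Amp\`ere equations. \emph{Trans. Amer. Math. Soc.}, 362:3947--3962, 2010.

\bibitem{Warren2} M. Warren. Nonpolynomial entire solutions to $\sigma_k$ equations. \emph{Comm. Partial Differential Equations}, 41:848--853, 2016.

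\bibitem{WY} M. Warren and Y. Yuan. A Liouville type theorem for special Lagrangian equations with constraints. \emph{Comm. Partial Differential Equations}, 33:922--932, 2008.

\bibitem{Y02} Y. Yuan. A Bernstein problem for special Lagrangian equations. \emph{Invent. Math.}, 150:117--125, 2002.

\bibitem{Y06} Y. Yuan. Global solutions to special Lagrangian equations. \emph{Proc. Amer. Math. Soc.}, 134:1355--1358, 2006.

\end{thebibliography}

\end{document}
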